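\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Nonlinear Self-Gravity in Superradiance Clouds:\\ Resonance Capture and Cloud Survival in Binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superradiance cloud in a co-rotating binary is usually expected to be destroyed at a hyperfine resonance. Self-gravity can prevent this for a very dense $|322\rangle$ cloud by reversing the order of two levels. We show that it also acts through a second mechanism, which needs no level crossing. The resonance frequency moves as the cloud gives up angular momentum, with a slope that does not depend on the cloud mass. We obtain this slope from the nonlinear Hamiltonian of a hyperfine multiplet and derive floating criteria for quasi-circular orbits of any obliquity. For the dominant $|211\rangle$ state, self-gravity removes the floating orbit of $|211\rangle\to|21-1\rangle$ at mass ratios $q\gtrsim10^2\alpha^{16/3}$, however light the cloud. We solve the resulting crossing in terms of Bessel functions. The square root of the cloud mass drops by less than a fixed amount, and an adiabatic crossing has a sharp survival threshold. For a prograde equatorial inspiral driven by gravitational waves, the threshold is $M_c/M\simeq67\,q\,\alpha^{10/3}$. Clouds that have already been depleted by gravitational scattering over an inspiral time reach it only if the orbit hardens faster. For $|322\rangle$, we find that level crossing leaves one prograde resonance in place, a parametric instability of the cloud's axis.
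\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ultralight bosons are a common prediction of physics beyond the standard model. Even if they interact only gravitationally, a spinning black hole (BH) can produce them in large numbers through the superradiance instability~\cite{Arvanitaki}. The result is a bound cloud with a hydrogen-like spectrum, known as a gravitational atom.

A binary companion drives transitions in this atom and thereby imprints it on the emitted gravitational waves (GWs)~\cite{BCP,BCPS}. The first resonances of the inspiral are the hyperfine ones. There the cloud hands angular momentum to the orbit, the orbit floats, and the transferred particles fall into the BH. Studies without self-gravity conclude that few clouds outlast this stage unless the orbit is nearly counter-rotating~\cite{TOT23,TSB,BPK}.

Kim and Lenoci~\cite{KL} found an exception. The self-gravity of a dense $|322\rangle$ cloud can lift $|320\rangle$ above it, so that a prograde equatorial orbit never meets this resonance. Two later results restrict the exception. Bo\v{s}kovi\'c and Savi\'c~\cite{BS} included the exchange interaction, which reduces the shift for $|322\rangle$ and moves the resonance of $|211\rangle$ to higher frequency without removing it. References~\cite{BGSW,FR} showed that gravitational scattering within the cloud lowers its mass, by orders of magnitude at late times~\cite{BGSW}. In the numerical example of Ref.~\cite{BGSW}, a $|211\rangle$ cloud is depleted when a co-rotating orbit crosses the shifted resonance.

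In this work, we ask how a resonance moves \emph{during} the transition. The self-gravity shift is proportional to the cloud mass, but so is the backreaction on the orbit. The two therefore compete even when the shift is a negligible part of the level spacing. For $|211\rangle$ they have opposite signs, and self-gravity wins for all but very small mass ratios. The resonance then sweeps quickly past the orbit instead of holding it. We determine how much of the cloud is left, and find that co-rotating binaries can keep a $|211\rangle$ cloud through a resonance that is strongly adiabatic by the usual measure. We also show that the level crossing of Ref.~\cite{KL} does not remove every prograde hyperfine resonance. Table~\ref{tab:summary} collects the results.

\begin{table*}
\caption{Summary for $q\ll1$, at leading order in $\alpha$. Here $S$, $J$ and $L$ are the angular momenta of the BH, the cloud and the orbit, $J_t=|\bm S+\bm J|=a_tM^2$, $\beta$ is the obliquity, and $s_\beta=\sin\beta\cos^2(\beta/2)$. The constants $h$ and $\kappa$ are in Table~\ref{tab:const}. A crossing lowers $\sqrt{M_c/M}$ by less than $\sqrt{q_*}$. The $|211\rangle$ entries refer to light clouds, and $q_*$ is given for a GW-driven orbit with $q$ well above the floating limit.}
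\label{tab:summary}
\begin{ruledtabular}
\begin{tabular}{llll}
Transition & Orbital frequency & Floating requires & $q_*$\\ \hline
$|211\rangle\to|21-1\rangle$ & $hS+\kappa J$ & $L<3\Omega/\kappa$, or $q<66\,\alpha^{16/3}$ & $114\,q\,\alpha^{10/3}\cos^8(\beta/2)$\\
$|211\rangle\to|210\rangle$ & $hJ_t/2$ & $L<6J_t$, or $q<13\,\alpha^{10/3}$ & $2.9\,q\,\alpha^{4/3}s_\beta^2$\\
$|322\rangle\to|320\rangle$ & $hS+\kappa J$ & no level crossing & \\
$|322\rangle\to|321\rangle$ & $hJ_t/2$ & $L<6J_t$, or $q<0.81\,\alpha^2a_t^{4/3}$ & \\
$|322\rangle$, parametric tilt & $hJ_t$ & $L<3J_t$, or $q<0.51\,\alpha^2a_t^{4/3}$ & \\
\end{tabular}
\end{ruledtabular}
\end{table*}

The closest earlier idea is due to Takahashi, Omiya and Tanaka~\cite{TOT21}. They noted that the angular momentum of the cloud makes the hyperfine splitting depend on the occupation, and that this can outweigh the orbital backreaction. That effect is gravitomagnetic and is smaller than ours by $\mathcal O(\alpha^2)$. The numerical evolution of Ref.~\cite{BGSW} also contains a mass-dependent shift. We use the rate equations for wide resonances of Refs.~\cite{TOT23,Tomaselli}, and we let the BH spin move as in Ref.~\cite{TR}. That capture depends on the sign of a nonlinear frequency shift is a classical fact of celestial mechanics~\cite{Henrard}. To our knowledge, the criteria in Table~\ref{tab:summary}, the solution of the crossing, and the tilt instability are new.

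Section~\ref{sec:review} reviews the atom and its tidal coupling. Section~\ref{sec:sg} derives the nonlinear Hamiltonian and the floating criteria. Section~\ref{sec:cross} solves the crossing for $|211\rangle$, and Section~\ref{sec:tilt} treats the tilt instability. Section~\ref{sec:target} identifies the binaries that keep their clouds. We examine the assumptions in Section~\ref{sec:disc} and conclude in Section~\ref{sec:concl}. We set $G=c=\hbar=1$ and work at leading order in $\alpha$ and in the cloud mass fraction.

\section{Review}\label{sec:review}

\subsection{Superradiance}

A scalar of mass $\mu$ around a BH of mass $M$ has coupling $\alpha=M\mu$ and Bohr radius $r_B=M/\alpha^2$. We consider the multiplets that contain $|211\rangle$ and $|322\rangle$,
\begin{equation}
\psi=\sum_{m=-\ell}^{\ell}c_m\,\psi_{\ell+1,\ell,m},\qquad \ell=1,2 .
\end{equation}
The cloud has $N=c^\dagger c$ particles, mass fraction $q_c=M_c/M=\mu N/M$, and angular momentum $\bm J=c^\dagger\bm{\mathcal L}c$, where $\bm{\mathcal L}$ are the spin-$\ell$ matrices.

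The hyperfine splitting is the Lense--Thirring coupling to the BH spin $S=a_*M^2$,
\begin{equation}
H_{\rm hf}=h\,\bm S\cdot\bm J,\qquad h=2\langle r^{-3}\rangle .
\end{equation}
The horizon gives the amplitude $c_m$, defined about the axis $\bm S$, the growth rate~\cite{Detweiler,Spectra}
\begin{equation}\label{rate}
\Gamma_m=\gamma_0\Big(m\frac{S}{S_{\rm sat}}-\ell\Big),\qquad S_{\rm sat}=\frac{4\alpha M^2}{\ell}.
\end{equation}
Table~\ref{tab:const} lists $h$ and $\gamma_0$. We start from a saturated cloud, with $S=S_{\rm sat}$ and only $m=\ell$ occupied. If the spin is displaced from $S_{\rm sat}$, growth or absorption of this state restores it~\cite{Hui,TOT23}. Angular momentum that is slowly removed from the atom is thus taken from the cloud.

\begin{table}[b]
\caption{Constants of the two multiplets. The coefficient $\kappa$ is derived in Appendix~\ref{app:coef}.}
\label{tab:const}
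\begin{ruledtabular}
\begin{tabular}{cccc}
State & $M^3h$ & $M\gamma_0$ & $M^3\kappa$\\ \hline
$|211\rangle$ & $\alpha^6/12$ & $\alpha^{10}/12$ & $+27\alpha^4/2560$\\
$|322\rangle$ & $2\alpha^6/405$ & $32\alpha^{14}/885735$ & $-143\alpha^4/241920$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Binary}

The companion has mass $qM$ and moves on a quasi-circular orbit outside the cloud, with frequency $\Omega=\dot\varphi$ and angular momentum
\begin{equation}\label{L}
L=\frac{qM^2}{(1+q)^{1/3}(M\Omega)^{1/3}},\qquad \frac{d\Omega}{dL}=-\frac{3\Omega}{L}.
\end{equation}
We write $\nu$ for the value that $\dot\Omega$ would have without the cloud. GW emission gives $\nu=\frac{96}{5}q(1+q)^{-1/3}M^{5/3}\Omega^{11/3}$.

Let $\bm n$ point to the companion. Within a multiplet, the Wigner--Eckart theorem gives
\begin{equation}
r^2P_2(\hat{\bm r}\cdot\bm n)\to-\langle r^2\rangle\frac{3(\bm n\cdot\bm{\mathcal L})^2-\ell(\ell+1)}{(2\ell-1)(2\ell+3)},
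\end{equation}
with $\langle r^2\rangle=30r_B^2$ and $126r_B^2$ for $\ell=1$ and $2$. Up to a multiple of $N$, the quadrupole tide is the same in both cases,
\begin{equation}\label{tide}
H_\star=\eta\,c^\dagger(\bm n\cdot\bm{\mathcal L})^2c,\qquad \eta=\frac{18q}{1+q}\frac{M\Omega^2}{\alpha^3}.
\end{equation}
For a GW-driven orbit,
\begin{equation}\label{eta2nu}
\frac{\eta^2}{\nu}=\frac{135}{8}\,\frac{q\,(M\Omega)^{1/3}}{(1+q)^{5/3}\alpha^6}.
\end{equation}

\section{Self-Gravity}\label{sec:sg}

\subsection{Multiplet Hamiltonian}

The Newtonian self-energy of the cloud is
\begin{equation}\label{Hsg}
H_{\rm sg}=-\frac{\mu^2}{2}\int d^3r\,d^3r'\,\frac{|\psi(\bm r)|^2|\psi(\bm r')|^2}{|\bm r-\bm r'|}.
\end{equation}
It contains all direct and exchange terms. The density is parity even, so the BH feels no net force from the cloud.

Equation~\eqref{Hsg} is a quartic form in $c$ that is invariant under rotations and phase changes. Two bosons of spin $\ell$ combine to total spin $0,2,\dots,2\ell$, so there are only $\ell+1$ such forms. As for spinor condensates~\cite{KU}, we can write
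\begin{equation}\label{spinor}
H_{\rm sg}=\frac{\kappa_0}{2}N^2+\frac{\kappa}{2}\bm J^2+\frac{\kappa'}{2}|\Theta|^2 .
\end{equation}
The singlet amplitude $\Theta=2c_2c_{-2}-2c_1c_{-1}+c_0^2$ appears only for $\ell=2$. The coefficient $\kappa$ is positive for $|211\rangle$ and negative for $|322\rangle$.

Without the tide and the horizon, the initial condition $\Theta=0$ is preserved. Up to an overall phase, the equations of motion are then
\begin{equation}\label{eom}
i\dot c=(h\bm S+\kappa\bm J)\cdot\bm{\mathcal L}\,c,\qquad \dot{\bm J}=h\,\bm S\times\bm J=-\dot{\bm S}.
\end{equation}
Self-gravity drops out of the second equation because the cloud cannot exert a torque on itself.

The quadrupole tide excites two modes, which we label by $j=|\Delta m|$:

\medskip\noindent\textbullet~\emph{Tilt} ($j=1$). The vectors $\bm J$ and $\bm S$ precess about their sum $\bm J_t$ at the frequency
\begin{equation}
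\omega_1=hJ_t .
\end{equation}

\noindent\textbullet~\emph{Deformation} ($j=2$). Particles move from $m=\ell$ to $m=\ell-2$ about a fixed axis. The relative phase of the two states advances at $2\omega_2$, where
\begin{equation}\label{omega2}
\omega_2=hS+\kappa J .
\end{equation}

For $|322\rangle$, the levels cross when $\omega_2<0$, that is, when $q_c>4.2\,a_*\alpha^3$. Exchange reduces the shift to a third of the direct term used in Ref.~\cite{KL}. For $|211\rangle$ they never cross. These signs agree with Ref.~\cite{BS}. What we need below is that Eq.~\eqref{omega2} holds for the \emph{instantaneous} $J$.

\subsection{Tidal Resonances}

Take $\hat{\bm z}$ along $\bm J_t$ and let $\beta$ be the obliquity of the orbit. Then
\begin{equation}
\begin{aligned}
n_x+in_y&=\cos^2(\beta/2)\,e^{i\varphi}+\sin^2(\beta/2)\,e^{-i\varphi},\\
n_z&=-\sin\beta\sin\varphi .
\end{aligned}
\end{equation}
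The tide has harmonics $0$ and $\pm2\Omega$ only. For $\omega_j>0$, mode $j$ resonates with $e^{2i\varphi}$. Its amplitude $b_j$, normalized so that $|b_j|^2$ counts quanta, obeys
\begin{equation}\label{mode}
i\dot b_j=(\delta_j-i\gamma_j)b_j+f_j,\qquad \delta_j=2\Omega-j\omega_j .
\end{equation}
The matrix elements of Eq.~\eqref{tide} and the rates \eqref{rate} give
\begin{align}
f_1^2&=\tfrac18(2\ell-1)^2\sigma J\eta^2s_\beta^2, & \gamma_1&=\gamma_0/\sigma,\label{f1}\\
f_2^2&=\tfrac14(2\ell-1)J\eta^2\cos^8(\beta/2), & \gamma_2&=2\gamma_0,\label{f2}
\end{align}
where $s_\beta=\sin\beta\cos^2(\beta/2)$ and $\sigma=S/J_t$.

The factors of $\sigma$ come from the motion of the BH spin. If the cloud tilts by a small angle $\theta$ from $\bm J_t$, the BH tilts by $J\theta/S$ the other way. The number of quanta is $|b_1|^2=S+J-J_t=J\theta^2/2\sigma$. The tide sees $J\theta^2/2=\sigma|b_1|^2$ particles in the state $m=\ell-1$. The horizon sees the relative angle $\theta/\sigma$, and hence $|b_1|^2/\sigma$ particles.

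\subsection{Floating Criterion}

Let $W$ be the angular momentum that the tide has removed from the atom. The torque is
\begin{equation}\label{tau}
\tau=\dot W=j\Big(\frac{d|b_j|^2}{dt}+2\gamma_j|b_j|^2\Big).
\end{equation}
Each quantum takes $j$ units of angular momentum from the atom. It gives the energy $2\Omega$ to the orbit, which raises $L$ by $2$ at any obliquity. Hence $\dot\Omega=\nu-6\Omega\tau/(jL)$. At the same time $\dot\omega_1=-h\tau$, and $\dot\omega_2=-\kappa\tau$ when the BH stays saturated. Together,
\begin{equation}\label{drift}
\dot\delta_j=2\nu+B_j\tau ,
\end{equation}
with
\begin{equation}\label{B}
B_1=h-\frac{12\Omega}{L},\qquad B_2=2\kappa-\frac{6\Omega}{L}.
\end{equation}
A floating orbit keeps $\delta_j$ fixed while $\tau>0$, which is possible only for $B_j<0$. A free field around a fixed BH retains only the orbital terms in Eq.~\eqref{B}, and they are always negative. The terms $h$ and $2\kappa$ remain finite as $q_c\to0$.

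For the tilt, $2\Omega=hJ_t$ gives $B_1=h(1-6J_t/L)$. Floating requires $L<6J_t$.

For the deformation of $|322\rangle$, both terms in $B_2$ are negative, so self-gravity favors capture as long as $\omega_2>0$. After level crossing, only the harmonic $e^{-2i\varphi}$ resonates. Both terms then change sign, and the orbit cannot float.

For the deformation of $|211\rangle$, we can write $B_2=2\kappa[1-q_{\rm fl}(1+q)^{1/3}/q]$ with
\begin{equation}\label{qfl}
q_{\rm fl}=\frac{2560}{9}\frac{(M\Omega)^{4/3}}{\alpha^4},\qquad
M\Omega=\frac{\alpha^7}{3}+\frac{27q_c\alpha^3}{2560}.
\end{equation}
For light clouds, $q_c\ll30\alpha^4$, this becomes
\begin{equation}
q_{\rm fl}\simeq66\,\alpha^{16/3},
\end{equation}
which is $3\times10^{-4}$ at $\alpha=0.1$. Above this mass ratio the floating orbit does not exist. A very light cloud may be too slow to keep the BH saturated. Appendix~\ref{app:ineq} shows that $q>2q_{\rm fl}$ excludes floating in that case too.

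\section{Resonance Crossing}\label{sec:cross}

\subsection{Rate Equation}

The absence of floating does not yet imply survival, since the horizon drains the cloud across the whole wing of the resonance. We now compute this loss for $|211\rangle$.

Both resonances of this state are wide, $\nu\ll\gamma_j^2$, and weakly driven, $\eta\ll\gamma_j$. The mode then follows its forced value $b_j=-f_j/(\delta_j-i\gamma_j)$~\cite{TOT23,Tomaselli}. The errors are estimated in Appendix~\ref{app:errors}. Dropping the label $j$, we have
\begin{equation}\label{torque}
-\dot J=\tau=\frac{CJ}{\delta^2+\gamma^2},
\end{equation}
where $C_1=\frac14\gamma_0\eta^2s_\beta^2$ and $C_2=2\gamma_0\eta^2\cos^8(\beta/2)$. Since $J$ decreases monotonically, we can use it in place of time. Equation~\eqref{drift} becomes a Riccati equation,
\begin{equation}\label{riccati}
\frac{d\delta}{dJ}=-B-\frac{A}{J}(\delta^2+\gamma^2),\qquad A=\frac{2\nu}{C}.
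\end{equation}

\subsection{Bound on the Mass Loss}

Suppose that $A\ge A_0>0$ and $B\ge B_0>0$ over some part of the inspiral that starts at $J=J_i$. The coefficients may otherwise vary in any way. We claim that throughout this part
\begin{equation}\label{bound}
\sqrt J>\sqrt{J_i}-\sqrt{J_*},\qquad J_*=\frac{\pi^2}{4A_0B_0}.
\end{equation}

To show this, define $y$ and an angle $\chi\in(-\pi/2,\pi/2)$ by
\begin{equation}
y=2\sqrt{A_0B_0J},\qquad \delta=\frac{2y\tan\chi-1}{4A_0}.
\end{equation}
Equation~\eqref{riccati} implies $d\delta/dJ\le-B_0-A_0\delta^2/J$, or
\begin{equation}
\frac{d\delta}{dy}\le-\frac{y}{2A_0}-\frac{2A_0\delta^2}{y}.
\end{equation}
On substituting for $\delta$, the terms linear in $\tan\chi$ cancel and we obtain
\begin{equation}
\frac{d\chi}{dy}\le-1-\frac{\cos^2\chi}{4y^2}<-1 .
\end{equation}
The angle can increase by less than $\pi$ in total, so $y$ decreases by less than $\pi$. This is Eq.~\eqref{bound}.

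In terms of $q_*=\alpha J_*/M^2$, the bound reads
\begin{equation}\label{sqrtlaw}
\frac{q_c^{f}}{q_c^{i}}>\bigg(1-\sqrt{\frac{q_*}{q_c^{i}}}\bigg)^2\qquad\text{for } q_c^i>q_* .
\end{equation}
For $q$ well above the floating limits, $B_2\simeq2\kappa$ and $B_1\simeq h$, and
\begin{align}
q_*^{(2)}&=\frac{80\pi^2}{81}\,\alpha^7\,\frac{\eta^2}{\nu}\cos^8(\beta/2),\label{qstar2}\\
q_*^{(1)}&=\frac{\pi^2}{32}\,\alpha^5\,\frac{\eta^2}{\nu}\,s_\beta^2 .\label{qstar1}
\end{align}
Closer to those limits, one divides by $B_2/2\kappa$ and $B_1/h$.

An inclined orbit meets both resonances, and the two decrements of $\sqrt{q_c}$ add. Taking the largest values of the angular factors gives a bound that holds however $\beta$ evolves.

\subsection{Exact Solution}

When the resonance covers a small range of $\Omega$, the coefficients $A$, $B$ and $\gamma$ are constant. Setting $\delta=(J/A)\,d\ln u/dJ$ turns Eq.~\eqref{riccati} into Bessel's equation of imaginary order,
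\begin{equation}\label{bessel}
y^2u''+yu'+(y^2+p^2)u=0,
\end{equation}
with $y=2\sqrt{ABJ}$ and $p=2A\gamma$. The detuning runs from $-\infty$ to $+\infty$ between two consecutive zeros of $u$. The final value $y_f$ is therefore the largest root below $y_i$ of
\begin{equation}\label{exact}
{\rm Im}\big[\mathcal J_{ip}(y_f)\,\mathcal J_{-ip}(y_i)\big]=0,
\end{equation}
where $\mathcal J$ is the Bessel function. The surviving fraction is $y_f^2/y_i^2$.

For $|211\rangle\to|21-1\rangle$ on an equatorial orbit, $p=1/2z$, where $z=\eta^2/8\nu$ is the Landau--Zener parameter. Two limits provide checks.

For $B\to0$, we have $u=\sin[p\ln(y/y_i)]$ and the surviving fraction is $e^{-4\pi z}$. This is the square of the Landau--Zener probability. Every absorbed $m=-1$ particle lowers the BH spin, and an $m=+1$ particle must follow to restore it.

For $B<0$, the solutions are modified Bessel functions. At large $|y_i|$, the value $|y_f|$ tends to the largest zero of $K_{ip}$, which lies near $p$ when $p\gg1$. Then $CJ_f/\gamma^2=2\nu/|B|$, so the peak torque just balances the inspiral. This is the known condition for a floating orbit to break~\cite{TSB,Tomaselli}.

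The case of interest is $B>0$ and $z\gg1$, where a free cloud would be destroyed. For $p\to0$,
\begin{equation}
u\propto\sin\big[\vartheta(y_i)-\vartheta(y)\big],\qquad \vartheta=\arg(\mathcal J_0+iY_0).
\end{equation}
The phase $\vartheta$ increases monotonically from $-\pi/2$ at $y=0$. It reaches $\pi/2$ at the first zero of $\mathcal J_0$, $y=2.405$. A root $y_f>0$ thus exists if and only if $y_i>2.405$. Since $y_i=\pi\sqrt{q_c^i/q_*}$, a finite fraction survives the adiabatic limit if and only if
\begin{equation}\label{threshold}
q_c^i>q_{\rm cr}=\Big(\frac{2.405}{\pi}\Big)^2q_*\simeq0.586\,q_* .
\end{equation}

Above the threshold, the bound \eqref{sqrtlaw} soon becomes accurate. For example, take $y_i=5.520$, the second zero of $\mathcal J_0$, so that $q_c^i=3.09\,q_*$. The surviving fraction is $(2.405/5.520)^2=0.190$, and the bound gives $0.186$. For $q_c^i\gg q_*$, the fractional loss tends to $2\sqrt{q_*/q_c^i}$.

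\section{Tilt Instability}\label{sec:tilt}

On an equatorial orbit $f_1=0$, and states with odd $\Delta m$ are usually discarded by reflection symmetry. The symmetric solution, however, need not be stable.

Adding the tide to Eq.~\eqref{eom} gives
\begin{equation}\label{Jdot}
\dot{\bm J}=h\bm S\times\bm J+\eta\,\bm n\times c^\dagger\{\bm n\cdot\bm{\mathcal L},\bm{\mathcal L}\}c ,
\end{equation}
which is again free of self-gravity. Assume that the forced deformation $\xi=c_{\ell-2}/c_\ell$ is small. A slightly tilted cloud is then a rotated $m=\ell$ state, for which
\begin{equation}
c^\dagger\{\mathcal L_a,\mathcal L_b\}c=J\big[\delta_{ab}+(2\ell-1)\hat J_a\hat J_b\big].
\end{equation}
Up to relative corrections of order $\xi$, the tidal torque is $2\epsilon J(\hat{\bm J}\cdot\bm n)\,\bm n\times\hat{\bm J}$, with $\epsilon=(\ell-\frac12)\eta$.

Let $\theta_c=(J_x+iJ_y)/J$ and $\theta_b=(S_x+iS_y)/S$. To linear order, the relative tilt $x=\theta_c-\theta_b$ obeys
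\begin{equation}
\dot x=(i\omega_1-\gamma_1)x-i\epsilon\,(\theta_c+\theta_c^*e^{2i\varphi}).
\end{equation}
The direction of $\bm J_t$ is not resonantly driven, so $\theta_c=\sigma x$ up to terms of order $\epsilon/\Omega$. The orbital plane is not resonantly driven either, because the vertical force on the companion is static for $x\propto e^{i\varphi}$. With $x=Xe^{i\varphi}$ and $\lambda=\sigma\epsilon$, we find
\begin{equation}
\dot X=-\big[\gamma_1+i(\Omega-\omega_1+\lambda)\big]X-i\lambda X^* .
\end{equation}
The tilt therefore grows at the rate
\begin{equation}\label{growth}
\Gamma_{\rm tilt}=\sqrt{\lambda^2-(\Omega-\omega_1+\lambda)^2}-\gamma_1 .
\end{equation}
Neither the position nor the strength of this parametric resonance depends on $\kappa$. Self-gravity only serves to keep $\xi$ small. For $|322\rangle$ at $\Omega=\omega_1$, Eq.~\eqref{mode} gives $|\xi|\simeq\sqrt6\,\eta/[4(h-\kappa)J]$. After level crossing this is below $\eta/hS\simeq0.2\,q\alpha^4/\sigma^2$.

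Instability requires $\lambda>\gamma_1$. At $\Omega=\omega_1$,
\begin{equation}\label{ratio}
\frac{\lambda}{\gamma_1}=\frac{q}{1+q}\times
\begin{cases}12\alpha & |211\rangle,\\ 73/\alpha^3 & |322\rangle.\end{cases}
\end{equation}
The $|211\rangle$ cloud is stable for $12q\alpha\ll1$, as was assumed in Section~\ref{sec:cross}. The $|322\rangle$ cloud is unstable for $q\gtrsim\alpha^3/73$. When damping is weak, a linear sweep across the band amplifies a seed tilt by $\exp(\pi\lambda^2/2\nu)$.

Quanta are now created in pairs, and each pair moves two units of angular momentum to the orbit. The argument that led to Eq.~\eqref{drift} gives
\begin{equation}
\frac{d}{dt}(\Omega-\omega_1)=\nu+h\Big(1-\frac{3J_t}{L}\Big)\tau .
\end{equation}
For $L>3J_t$ the band is traversed. It has width $2\lambda$, so the atom loses only $W\sim\lambda/[h(1-3J_t/L)]$. For $L<3J_t$ the orbit can lock to $\Omega=hJ_t$, and while it is locked
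\begin{equation}\label{chirp}
\dot\Omega=\frac{\nu}{1-3J_t/L}<0 .
\end{equation}
The factor of three is the one in the Darwin criterion for tidally locked stars~\cite{Hut}, with $1/h$ as the moment of inertia.

As an example, take the mass ratio $q=0.02$ of Ref.~\cite{KL}, with $\alpha=0.25$, $a_*=0.5$ and $a_t=0.85$. The levels have crossed, since $q_c=0.044$ exceeds $4.2a_*\alpha^3=0.033$. Nevertheless $\lambda/\gamma_1\simeq90$, and the linear amplification is about $e^{16}$. Moreover $L\simeq2.0M^2$ is below $3J_t\simeq2.6M^2$, so the orbit can lock before it reaches the fine resonance. We do not determine how long the lock lasts. Damped second-order resonances can be overstable~\cite{XuLai}, and settling this requires terms beyond our approximation.

\section{Observational Target}\label{sec:target}

We return to $|211\rangle$ and consider a prograde equatorial orbit. For $q\gg q_{\rm fl}$ and any hardening mechanism, Eqs.~\eqref{qstar2} and \eqref{threshold} give
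\begin{equation}\label{qcrz}
q_*\simeq78\,z\,\alpha^7,\qquad q_{\rm cr}\simeq46\,z\,\alpha^7 .
\end{equation}
A free cloud survives only if $2\pi z\lesssim1$. A self-gravitating cloud survives up to $z\simeq q_c/(46\alpha^7)$.

For a GW-driven orbit with $M\Omega=\alpha^7/3$, Eq.~\eqref{eta2nu} gives $z\simeq1.46\,q\,\alpha^{-11/3}$, and hence
\begin{equation}\label{main}
q_{\rm cr}\simeq67\,q\,\alpha^{10/3}.
\end{equation}
The conditions $z\gg1$, $q\gg q_{\rm fl}$ and constant coefficients hold in the range
\begin{equation}\label{window}
\max\big(\alpha^{11/3},\,66\alpha^{16/3}\big)\ll q\ll\alpha^{2/3}.
\end{equation}
At $\alpha=0.1$ and $q=10^{-2}$, for instance, $z\simeq70$ and a free cloud is destroyed completely. With self-gravity the threshold is $q_{\rm cr}\simeq3\times10^{-4}$. This is two orders of magnitude below the mass that superradiance can extract from a rapidly spinning BH. At threshold, self-gravity shifts the level spacing by only ten percent.

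For $M=10^3M_\odot$, this crossing occurs at a GW frequency of about $2\times10^{-6}\,$Hz, below the LISA band. Its importance lies in what remains afterwards. A co-rotating binary that forms outside the hyperfine resonance can still carry a $|211\rangle$ cloud once it has moved inside. Such systems should not be excluded in advance from searches for the later, in-band signatures. Equation~\eqref{exact} supplies the cloud mass with which their evolution starts.

\section{Discussion}\label{sec:disc}

\subsection{Depletion by Scattering}

Our results take the cloud mass at the resonance as an input. For an isolated $|211\rangle$ cloud of age $t$ and small $\alpha$, Ref.~\cite{BGSW} finds that gravitational scattering leaves
\begin{equation}\label{depleted}
q_c\simeq\alpha^{-9/2}\Big(\frac{M}{2c_{\rm SG}\,t}\Big)^{1/2},\qquad c_{\rm SG}\simeq5.2 .
\end{equation}
The floating criteria hold for such light clouds, but survival becomes harder.

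Suppose that $t$ equals the GW inspiral time at the resonance, $0.37M\alpha^{-56/3}/q$. Then
\begin{equation}
\frac{q_c}{q_{\rm cr}}\simeq0.008\,\frac{\alpha^{3/2}}{\sqrt q},
\end{equation}
which is below one throughout the range \eqref{window} for $\alpha\gtrsim0.01$. An old cloud in a purely GW-driven binary is therefore destroyed, although without a float. This agrees with the numerical example of Ref.~\cite{BGSW}.

The outcome changes when the environment hardens the orbit faster, because $q_{\rm cr}\propto1/\nu$. Take $M=10M_\odot$, $\alpha=0.05$ and $q=0.5$, and set both $t$ and $\Omega/\nu$ to $1\,$Gyr. Equation~\eqref{depleted} gives $q_c\simeq10^{-5}$. We also find $z\simeq3.3$ and $q_*\simeq2\times10^{-7}$. About 70\% of the cloud then passes the resonance, whereas the Landau--Zener probability is below $10^{-8}$.

For $|322\rangle$, the remnant masses $q_c\sim10^{-5}$--$10^{-4}$ of Ref.~\cite{BGSW} allow level crossing only at $\alpha\lesssim0.06$. At larger $\alpha$, the crossing of Ref.~\cite{KL} and our example in Section~\ref{sec:tilt} both require a cloud that has escaped this depletion.

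\subsection{Relativistic Corrections}

The form of Eq.~\eqref{spinor} follows from symmetry. Post-Newtonian self-gravity, including the term of Ref.~\cite{TOT21}, changes $\kappa$ by a relative amount $\mathcal O(\alpha^2)$. Mixing with other Bohr levels changes it by $\mathcal O(q_c)$.

We also held $M$ fixed. For $|211\rangle$, the absorbed mass raises $S_{\rm sat}$ and $h$. This changes $\dot J$ and $B_1$ by relative amounts of order $12\alpha^2$, and the associated growth of $hS$ lowers $B_2$ by a fraction $190\alpha^4$. These terms are modest for $\alpha\lesssim0.1$. The $|322\rangle$ example at $\alpha=0.25$ is only illustrative.

The small-$\alpha$ rate $\gamma_0$ is accurate to ten percent only for $\alpha\lesssim0.05$~\cite{TR}. Since $q_*\propto\gamma_0$, a relativistic value can be substituted directly.

\subsection{Other Effects}

Non-resonant harmonics of the tide remove a fraction of order $\gamma_0\eta^2/\nu\Omega\sim q\alpha^{-2/3}$ of a $|211\rangle$ cloud during a GW-driven hyperfine stage. On inclined orbits, the static tide goes on to deplete and align the atom at smaller separations~\cite{TR}. The $|322\rangle$ cloud also drains through $|300\rangle$~\cite{Tong,KL}. These losses must be added to ours in a complete history.

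An attractive quartic self-interaction gives a Hamiltonian of the same form \eqref{spinor}. It increases $\kappa$ for $|211\rangle$, because $\int|\psi|^4$ is larger for $m=0$ than for $m=1$. At fixed cloud mass, it therefore lowers both $q_{\rm fl}$ and $q_*^{(2)}$.

\section{Conclusion}\label{sec:concl}

We studied self-gravity as a nonlinearity of the hyperfine resonances. Its effect on capture is set by one coefficient, which stays finite for arbitrarily light clouds. For $|211\rangle$, it removes the floating orbit of the main prograde resonance above $q\sim10^2\alpha^{16/3}$. The cloud mass after the crossing follows from Eq.~\eqref{exact}, obeys the bound \eqref{sqrtlaw}, and has the sharp threshold \eqref{threshold}. Protection by self-gravity thus extends to the fastest growing state and to inclined orbits, and it does not require level crossing. For $|322\rangle$, a prograde orbit still meets a parametric resonance after the levels have crossed.

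Several questions remain open. We have not followed the cloud into the detector band, so we give no new sensitivity forecast. The lifetime of the locked $|322\rangle$ state is undetermined. Finally, eccentric orbits add harmonics to which Eq.~\eqref{drift} should be extended. The known eccentricity fixed points~\cite{TSB,BPK} rely on floating, and those of the $|211\rangle$ hyperfine resonances deserve a second look.

\appendix

\section{Self-Gravity Coefficients}\label{app:coef}

For a pure state $m$, the multipole expansion of Eq.~\eqref{Hsg} gives
\begin{equation}\label{pure}
H_{\rm sg}=-\frac{\mu^2N^2}{2r_B}\sum_{k=0,2,\dots}^{2\ell}F^k\langle P_k\rangle_m^2 ,
\end{equation}
where $\mu^2/r_B=\alpha^4/M^3$. With $n=\ell+1$ and $s=2r/nr_B$, the radial probability density is $s^{2n}e^{-s}/(2n)!$. The radial integrals are
\begin{equation}
F^k=\frac{4}{n[(2n)!]^2}\int_0^\infty ds\,s^{2n+k}e^{-s}\,\Gamma(2n-k,s),
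\end{equation}
with $\Gamma(\cdot,\cdot)$ the upper incomplete gamma function.

For $\ell=1$, we have $F^2=45/512$. The states $m=1,0$ have $\langle P_2\rangle=-\frac15,\frac25$ and $\bm J^2/N^2=1,0$. Matching Eq.~\eqref{pure} to Eq.~\eqref{spinor} gives
\begin{equation}
\kappa=\frac{3F^2}{25}\frac{\alpha^4}{M^3}=\frac{27}{2560}\frac{\alpha^4}{M^3}.
\end{equation}

For $\ell=2$, we have $F^2=2093/46080$ and $F^4=91/3072$. The states $m=2,1,0$ have
\begin{equation}
\begin{aligned}
\langle P_2\rangle&=-\tfrac27,\ \tfrac17,\ \tfrac27, & \langle P_4\rangle&=\tfrac1{21},\ -\tfrac4{21},\ \tfrac6{21},\\
\bm J^2/N^2&=4,\ 1,\ 0, & |\Theta|^2/N^2&=0,\ 0,\ 1 .
\end{aligned}
\end{equation}
In units of $\alpha^4/M^3$, matching gives
\begin{align}
\kappa&=-\frac{F^2}{49}+\frac{5F^4}{441}=-\frac{143}{241920},\\
\kappa'&=-\frac{4F^2}{49}-\frac{15F^4}{441}=-\frac{169}{35840}.
\end{align}

As a check, the direct term alone shifts $E_{322}-E_{320}$ by
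\begin{equation}
-\Big(\frac{8F^2}{49}-\frac{5F^4}{441}\Big)\mu q_c\alpha^2=-\frac{6851}{967680}\,\mu q_c\alpha^2 ,
\end{equation}
which is the value in Ref.~\cite{KL}. The full shift is $2\kappa J=-(2288/967680)\,\mu q_c\alpha^2$.

\section{Validity of the Rate Equation}

\subsection{Response of the Black Hole}\label{app:ineq}

Consider $|211\rangle\to|21-1\rangle$, without assuming that the BH stays saturated or that $b_2$ follows its forced value. Let $N_-=|c_{-1}|^2$, and let $Q_\pm$ be the numbers of absorbed particles with $m=\pm1$. Absorption of $m=-1$ lowers $S$, and absorption of $m=+1$ can only return it to $S_{\rm sat}$. Thus $S\le S_{\rm sat}$, and both $Q_\pm$ are nondecreasing.

Between any two times,
\begin{equation}
\begin{gathered}
\Delta W=2\Delta N_-+2\Delta Q_-,\qquad \Delta S=\Delta Q_+-\Delta Q_-,\\
\Delta J=-\Delta W-\Delta S .
\end{gathered}
\end{equation}
Equation~\eqref{omega2} then gives
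\begin{equation}
-\Delta\omega_2=\frac\kappa2\Delta W+\kappa\Delta N_-+h\Delta Q_-+(\kappa-h)\Delta Q_+ .
\end{equation}
Since $\kappa>h$ for $\alpha<0.35$, an interval starting at $t_0$ obeys
\begin{equation}\label{ineq}
\Delta\delta_2\ge2\nu\Delta t+\Big(\kappa-\frac{6\Omega}{L}\Big)\Delta W-2\kappa N_-(t_0).
\end{equation}
The bracket is positive for $q(1+q)^{-1/3}>2q_{\rm fl}$, and $\Delta W\ge-2N_-(t_0)$. The detuning then grows at least linearly in time, and no floating orbit exists.

The actual lag of the spin follows from balancing the two absorption rates, $S_{\rm sat}-S\simeq S\tau/4\gamma_0J$. Most of the transfer occurs at $\tau\sim2\nu/B_2$. For a GW-driven orbit with $q_c=q_*$, the lag is then a fraction $\sim0.03\,\alpha^8/q$ of $W$, and it is smaller for heavier clouds. It is negligible in the range \eqref{window}.

\subsection{Elimination of the Decaying Mode}\label{app:errors}

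Define the nonlinear width $w=(jBf^2)^{1/3}$, and let $D^2=\delta^2+\gamma^2$. The forced solution of Eq.~\eqref{mode} has two relative corrections. The change of the detuning contributes
\begin{equation}
\frac{\dot\delta}{D^2}=\frac{2\nu}{D^2}+\frac{2\gamma w^3}{D^4},
\end{equation}
and the feedback of $|b|^2$ on $\delta$ contributes $w^3/D^3$. For a GW-driven orbit and a light cloud,
\begin{equation}
\frac{\nu}{\gamma_2^2}\simeq12\,q\,\alpha^{17/3},\qquad |\xi|\le\frac{\eta}{2\gamma_2}\simeq6\,q\,\alpha ,
\end{equation}
with similar values for $j=1$. Both are small. If $w\ll\gamma$, the elimination is therefore valid everywhere.

If $w\gtrsim\gamma$, it fails in a core $|\delta|\lesssim w$. Equation~\eqref{drift}, or Eq.~\eqref{ineq}, limits the transfer inside the core to $\mathcal O(w/B)$, whatever the motion there. The loss scale in Eq.~\eqref{bound} is
\begin{equation}
2\sqrt{JJ_*}=\frac{\pi}{B}\sqrt{\frac{\gamma w^3}{\nu}} .
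\end{equation}
The core changes this by a relative amount of order $\sqrt{\nu/\gamma w}\lesssim\sqrt\nu/\gamma\ll1$.

Finally, the coefficients are constant if the resonance moves by much less than $\Omega$. Near threshold, $\kappa J_*/\Omega\simeq3.6\,q\,\alpha^{-2/3}$, which sets the upper limit in Eq.~\eqref{window}. The bound \eqref{bound} does not need this condition.

\end{document}
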